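\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\o}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

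\title{The range of polynomiality for subalgebras of $\mathfrak{o}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\o$ be a compact discrete valuation ring whose residue field has $q$ elements. We prove that the number of irreducible unital subalgebras of $\o^n$ of index $q^e$ is a universal polynomial in $q$ whenever $e\le n+6$, and that the same holds for the number of all unital subalgebras whenever $e\le16$. The previously known ranges were $e\le n+3$ and $e\le9$. Both new bounds are optimal, since Ray has shown that polynomiality fails for $n=10$ and $e=17$.

We also prove that the unital subring zeta function of $\mb Z^5$ is uniform, and we give explicit equations that determine it. There is no restriction on the residue characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Give $\mb Z^n$ its coordinatewise ring structure, and write $f_n(m)$ for the number of subrings of index $m$ that contain the identity. This function is multiplicative, so
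\[
 \zeta^{1,<}_{\mb Z^n}(s):=\sum_{m\ge1}f_n(m)m^{-s}=\prod_p\ \sum_{e\ge0}f_n(p^e)p^{-es}.
\]
The factor at $p$ is rational in $p^{-s}$ \cite{GSS}. It also counts the orders of $p$-power index in any number field of degree $n$ in which $p$ splits completely. This paper concerns its dependence on $p$.

\subsection{The uniformity problem}

The zeta function is called \emph{uniform} if one rational function of $p$ and $p^{-s}$ gives all its Euler factors. In terms of coefficients, the problem is the following.

\begin{question}[{\cite[Section 7]{Liu}}]\label{q}
For fixed $n$ and $e$, is $f_n(p^e)$ a polynomial in $p$?
\end{question}

\subsubsection{\textbf{Small rank}}
For $n\le4$ the answer is positive, by the formulas of Datskovsky and Wright \cite{DW} and Nakagawa \cite{Nak}; see also \cite{Liu}. Blas Pereda and Sulca \cite{BS} refined the case $n=4$ to the cotype zeta function, and record the case $n=5$ as open.

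\subsubsection{\textbf{Small index}}
Let $\o$ be a compact discrete valuation ring with uniformizer $\pi$ and residue field $k=\mb F_q$. By an \emph{order of rank $n$} we mean a unital $\o$-subalgebra $R\subseteq\o^n$ of finite index. Its \emph{colength} is $e$ if this index is $q^e$, and it is \emph{irreducible} if $R\subseteq\o\cdot1+\pi\o^n$. Let $f_n(q^e)$ and $g_n(q^e)$ count the orders and the irreducible orders of rank $n$ and colength $e$. Every order is uniquely a product of irreducible orders over the blocks of a partition of the coordinates (\cite[Theorem 3.4]{Liu}, \cite[Section 6]{BS}). Thus the numbers $g_n$ determine the numbers $f_n$.

The count $g_n(p^{e})$ was studied for $e=n$ by Liu \cite{Liu}, for $e=n+1$ by Atanasov, Kaplan, Krakoff and Menzel \cite{AKKM}, and for $e=n+2$ by Isham \cite{Ish}. Formulas for $f_n(p^e)$ appear in \cite{Liu,AKKM} for $e\le8$ and in work of Mishra and Ray \cite{MR} for $e=9$. The strongest positive result so far is the following; it comes with explicit formulas, which correct two of the earlier ones.

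\begin{theorem}[Blas Pereda--Sulca \cite{BS}]\label{th:BS}
For each $n$, the numbers $g_n(q^e)$ with $e\le n+3$ and $f_n(q^e)$ with $e\le9$ are polynomials in $q$ that do not depend on $\o$.
\end{theorem}

In the other direction, Ray recently detected the cusp form of weight twelve in these counts.

\begin{theorem}[{Ray \cite[Theorem 1.2]{Ray}}]\label{th:Ray}
Let $\o=\mb Z_p$. Neither $g_{10}(p^{17})$ nor $f_{10}(p^{17})$ agrees with a polynomial in $p$ for all large $p$.
\end{theorem}

\subsection{Results}

Our main theorem closes the gap between these two results.

\begin{theorem}\label{th:main}
Let $n\ge1$ and $0\le e\le\max\{n+6,\,16\}$. There is a polynomial $P_{n,e}\in\mb Q[X]$ such that $g_n(q^e)=P_{n,e}(q)$ for every compact discrete valuation ring $\o$.
\end{theorem}

\begin{corollary}\label{co:main}
For every $e\le16$, the number $f_n(q^e)$ is a polynomial in $n$ and $q$ that does not depend on $\o$.
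\end{corollary}

By Theorem~\ref{th:Ray}, neither $n+6$ nor $16$ can be increased. So $17$ is exactly the first exponent at which Question~\ref{q} has a negative answer for some $n$, and $7$ is exactly the first $i$ for which some $g_n(p^{n+i})$ is not a polynomial. In rank five we need no bound on the index.

\begin{theorem}\label{th:five}
There is a rational function $W\in\mb Q(X,Y)$ with $\sum_e f_5(q^e)t^e=W(q,t)$ for every $\o$, and all the numbers $f_5(q^e)$ and $g_5(q^e)$ are polynomials in $q$. In particular, $\zeta^{1,<}_{\mb Z^5}(s)$ is uniform.
\end{theorem}

The function $W$ is determined by the equations of \S\ref{ss:five}. The proof of Theorem~\ref{th:main} is effective, but we do not write out the polynomials $P_{n,e}$.

As in \cite{Voll,BS}, we sort lattices by elementary divisors. The difference is that we measure an irreducible order $R$ against the blow-up $R'$ of its maximal ideal, a classical construction (see \cite{Lip}), instead of against $\o^n$. In each rank only finitely many types then occur, and they are indexed by partitions into distinct parts (Section~\ref{s:blow}). The price is that we must count embeddings in affine space of the finite scheme $\Spec R'/\pi R'$, which is usually not reduced, according to the quadrics that contain them. Quadrics through finite sets of points also govern the graded subalgebras in \cite{Ray}.

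Section~\ref{s:ff} contains the counts over the residue field. Section~\ref{s:small} studies the distribution of $R'/\pi R'$ when $R'$ has small index. Section~\ref{s:three} treats the types that involve congruences modulo $\pi^2$, and Section~\ref{s:app} proves the theorems.

\subsection*{Notation}
Let $\mc R=\mb Q[X,X^{-1},(X^a-1)^{-1}:a\ge1]$. A quantity depending on $\o$ and on fixed discrete data is \emph{universal} if it equals $P(q)$ for every $\o$, with one $P\in\mc R$. A rational function that takes integer values at infinitely many integers is a polynomial. Hence a universal count is a polynomial in $q$.

We write $v$ for the valuation, put $|a|=q^{-v(a)}$, and give $\o$ Haar measure $1$. All $k$-algebras below are finite products $B=\prod_PB_P$ of finite-dimensional commutative local algebras with residue field $k$. For a local algebra $A$ with maximal ideal $\m$, put $\delta(A)=\dim\m/\m^2$. Let
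\[
 C_s=k[\varepsilon]/(\varepsilon^s),\qquad D_m=k[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_1,\dots,\varepsilon_m)^2 .
\]
Products and powers of subspaces or lattices are spans of products. A \emph{generating subspace} $V\subseteq B$ is one that contains $1$ and generates $B$ as an algebra. A generating $d$-tuple in $B$ is the same as a closed embedding $\Spec B\to\mb A^d$. The dual $B^*$ is a $B$-module via $(a\lambda)(b)=\lambda(ab)$. An element or subspace of $B^*$ is \emph{faithful} if its annihilator in $B$ is zero.

\section{Parametrizing irreducible subalgebras by their blow-ups}\label{s:blow}

\subsection{The type of an irreducible order}
Let $n\ge2$. The formulas $L=\pi^{-1}R\cap\o^n$ and $R=\o+\pi L$ give a bijection between irreducible orders $R$ and lattices $L$ with
\begin{equation}\label{eq:L}
 1\in L\subseteq\o^n,\qquad \pi L^2\subseteq L.
\end{equation}
The \emph{blow-up} of $R$ is the order $R'=\o[L]$. Throughout, we put
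\[
 A=R/\pi R,\qquad B=R'/\pi R',\qquad F_i=\text{image of $R'\cap\pi^{1-i}L$ in $B$},\qquad V=F_1 .
\]

\begin{definition}
The \emph{type} of $R$ is $c=(c_1,c_2,\dots)$, where $c_i=\codim F_i$ and zeros are omitted. We put $|c|=\sum c_i$, $r=c_1$ and $d=n-1-r$, so that $\dim V=d+1$. Let $H_n(c,j)$ be the number of irreducible orders of rank $n$ and type $c$ whose blow-up has colength $j$.

A \emph{flag of type $c$} in $B$ is a chain $F_1\subseteq F_2\subseteq\cdots$ of subspaces of codimensions $c_i$ such that $F_1$ is a generating subspace and $F_iF_l\subseteq F_{i+l}$ for all $i,l$.
\end{definition}

\begin{proposition}\label{pr:types}
The chain attached to $R$ is a flag of type $c$, and $c$ is a partition into distinct parts of size at most $n-2$. Moreover,
\begin{equation}\label{eq:sum}
 g_n(q^e)=\sum_{n-1+|c|+j=e}H_n(c,j).
\end{equation}
\end{proposition}
\begin{proof}
The inclusions $F_iF_l\subseteq F_{i+l}$ follow from \eqref{eq:L}, and $V$ generates $B$ because $L$ generates $R'$. In particular $d\ge1$. If $F_i=F_{i+1}$, then $F_i$ contains $1$ and is stable under $V$, so $F_i=B$. Thus the parts are distinct. Finally, $[R':L]=q^{|c|}$ and $[\o^n:R]=q^{n-1}[\o^n:L]$.
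\end{proof}

\subsection{The orders with a given flag}
Fix an order $R'$ and a flag $F$ of type $c$ in $B$. A lattice $L\subseteq R'$ that induces $F$ generates $R'$, by Nakayama's lemma. Call a basis $b_0=1,b_1,\dots,b_{n-1}$ of $R'$ \emph{adapted} if initial segments of it reduce to bases of the $F_i$. Let $a_i$ be the least $a\ge1$ with $\bar b_i\in F_a$. By the elementary divisor theorem, the lattices that contain $1$ and induce $F$ are the lattices $L=\bigoplus_i\pi^{a_i-1}\o b_i$ given by adapted bases. The group of changes of adapted basis permutes them transitively, and a stabilizer has index $q^\rho$, where
\[
 \rho=\sum_{1\le i<m\le n-1}\max\{a_m-a_i-1,0\}.
\]
In terms of the dual basis, $\pi L^2\subseteq L$ means
\begin{equation}\label{eq:cong}
 v\bigl(b_m^*(b_ib_l)\bigr)\ge a_m-a_i-a_l\qquad(i,l\ge1).
\end{equation}

Suppose that $c$ has at most three parts. Choose bases $1,x_1,\dots,x_d$ of $V$ and $\lambda_1,\dots,\lambda_{c_3}$ of $F_3^\perp\subseteq B^*$, and a non-trivial additive character $\psi$ of $k$. With tildes denoting lifts over $\o$, put
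\[
 \Psi(F)=\sum_{(Q_a)}\psi\Bigl(\pi^{-1}\sum_a\tilde\lambda_a\bigl(\tilde Q_a(\tilde x)\bigr)\Bigr).
\]
The sum is over the $c_3$-tuples of polynomials over $k$ of degree at most $2$ in $d$ variables such that
\begin{equation}\label{eq:Q}
 Q_a(x)=0\ \text{ for all }a,\qquad \sum_a(\partial_iQ_a)(x)\,\lambda_a=0\ \text{ for all }i .
\end{equation}

\begin{lemma}\label{le:lifts}
If $c$ has at most three parts, then $\Psi(F)$ does not depend on the choices, and the number of irreducible orders with blow-up $R'$ and flag $F$ is $q^{\rho-c_3\binom{d+1}2}\Psi(F)$. If $c_3=0$, this number is $q^{dc_2}$.
\end{lemma}
\begin{proof}
The number is $q^\rho$ times the probability that an adapted basis with given reduction satisfies \eqref{eq:cong}. Since $F$ is a flag, the only conditions left are those with $a_i=a_l=1$ and $a_m=4$.

Replace $\tilde x_i$ and $\tilde\lambda_a$ by $\tilde x_i+\pi\xi_i$ and $\tilde\lambda_a+\pi\mu_a$, with $\xi_i,\mu_a$ independent and uniformly distributed. For $\deg Q\le2$, the residue of $\pi^{-1}\tilde\lambda_a(\tilde Q(\tilde x))$ changes by
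\[
 \mu_a(Q(x))+\sum_i\lambda_a\bigl((\partial_iQ)(x)\xi_i\bigr).
\]
By orthogonality of characters, all these residues vanish with probability $q^{-c_3\binom{d+2}2}\Psi(F)$. Those with $\deg Q\le1$ vanish with probability $q^{-c_3(d+1)}$. Conditionally on the latter event, the lifts are distributed modulo $\pi^2$ like $b_1,\dots,b_d$ and the $b_m^*$ with $a_m=4$. Dividing the two probabilities gives the result.
\end{proof}

The algebra $A$ has the basis $1,\pi^{a_i}b_i$ $(i\ge1)$. Giving $\pi^{a_i}b_i$ degree $a_i$ defines a decreasing filtration of $A$, with associated graded algebra $k\oplus V/k\oplus F_2/V\oplus\cdots$.

\begin{lemma}\label{le:fibre}
If $c_2=0$, then $A\cong k\oplus V/k\oplus B/V$, with product $V/k\times V/k\to B/V$ induced by $B$. If $c_2\le1$, then $\delta(A)=d+\dim F_2/V^2$.
\end{lemma}
\begin{proof}
The quotient of $A$ by the elements of degree at least $3$ is $k\oplus V/k\oplus F_2/V$. If $c_2=0$ there are no such elements. If $c_2=1$ they form a line, which lies in $\m^2$ because $VF_2\not\subseteq F_2$.
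\end{proof}

\subsection{Collinear subschemes}
We use Macaulay's bound in this form: if $V$ is a generating subspace and $h_i=\dim V^i/V^{i-1}\le i$, then $h_{i+1}\le h_i$ \cite[Theorem 4.2.10]{BH}. The next lemma is the simplest case of the geometry of maximal growth studied in \cite{BGM}.

\begin{lemma}\label{le:line}
Let $V\subseteq B$ be a generating subspace of codimension $r$.
\begin{enumerate}[(a)]
\item If $0\ne\lambda\in B^*$ satisfies $\lambda(1)=0$ and $\dim V\lambda\le2$, then $\dim V\lambda=2$, the quotient $S=B/\Ann\lambda$ is generated by one element $x$, and $V$ maps onto $\la1,x\ra$.
\item Let $r\ge2$. Then $\dim V^2/V=1$ if and only if $V$ is the preimage of $\la1,x\ra$ in a quotient $S=k[x]$ of $B$ of dimension $r+2$. In that case $V^i$ is the preimage of $\la1,\dots,x^i\ra$, and $V$ determines $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The image of $V$ in $S$ is isomorphic to $V\lambda$ and generates $S$. Also $S\ne k$, since $\lambda(1)=0$.

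(b) If $\dim V^2/V=1$, Macaulay's bound gives $\codim V^i=r+1-i$ for $1\le i\le r+1$. Let $\lambda$ span $(V^r)^\perp$. Then $V\lambda\subseteq(V^{r-1})^\perp$, so (a) applies. The elements $1,\dots,x^{r+1}$ span $S$, and $\lambda$ kills $1,\dots,x^r$. Hence $\dim S=r+2$, and comparing codimensions shows that $V$ is the full preimage of $\la1,x\ra$. The other assertions are immediate.
\end{proof}

If $S=k[x]$ has dimension $\sigma$, let $\lambda_0\in S^*$ be the coefficient of $x^{\sigma-1}$ in the basis $1,\dots,x^{\sigma-1}$. It is faithful, and
\begin{equation}\label{eq:res}
 \la1,x,\dots,x^a\ra^\perp=\{p(x)\lambda_0:\deg p\le\sigma-a-2\}.
\end{equation}

\subsection{Staircase types as $\o$-adic integrals}
For $z\in\o^n$ put $\Delta(z)=\prod_{i<l}(z_i-z_l)$ and $z_0=0$. Prescribe finite values, compatible with the ultrametric inequality, for all $v(z_i-z_l)$ with $0\le l<i\le n$. Choosing $z_1,z_2,\dots$ in turn shows that the set so defined has measure
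\begin{equation}\label{eq:tree}
 \prod_{i=1}^n(q-N_i)\,q^{-1-\max_{l<i}v(z_i-z_l)} .
\end{equation}
Here $N_i$ is the number of residue classes that $z_i$ must avoid, and it depends only on the order relations among the prescribed values.

\begin{proposition}\label{pr:stair}
Let $n\ge2$ and $j\ge0$.
\begin{enumerate}[(a)]
\item The number of pairs $(R',V)$, with $R'$ of rank $n$ and colength $j$ and $V\subseteq B$ generating of dimension $2$, is universal.
\item Let $c=(s-1,\dots,2,1)$ with $s\ge3$. If $d=n-s$ is $1$ or $2$, then $H_n(c,j)$ is universal.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The order $\o[z]$ has colength $v(\Delta(z))$. Each pair $(R',V)$ accounts for a set of $z$ of measure $q(q-1)q^{-n-j}$. Translating $z_n$ to $0$ and applying \eqref{eq:tree} gives the result.

(b) In both cases $F_i=V^i$. Let $d=1$. The lattices with given $(R',V)$ are $L=\la1,x,\pi x^2,\dots,\pi^{s-1}x^s\ra$, where $x$ lifts a fixed element of $V\setminus k$. Their number is $[\pi R':L\cap\pi R']=q^{\binom{s-1}2}$, so (a) applies.

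Let $d=2$. Let $\Omega_j$ be the set of $(x,y)\in(\o^n)^2$ such that $R'=\la1,x,\dots,x^s,y\ra$ is an order of colength $j$ and
\[
 L=\la1,x,y,\pi x^2,\dots,\pi^{s-1}x^s\ra
\]
satisfies \eqref{eq:L}. By Lemma~\ref{le:line}(b), every order counted by $H_n(c,j)$ arises in this way. Indeed, it arises exactly from the pairs $x,y\in L$ for which $1,\bar x,\bar y$ is a basis of $V$ and $\bar x$ generates $S$. These pairs have measure $(1-q^{-1})^2q^{-2j-s(s-1)}$.

For $(x,y)\in\Omega_j$, expand $xy$ in the basis of $R'$. This gives a unique relation
\[
 (x-u)(y-p(x))=w,\qquad u,w\in\o,\quad p=\sum_{i<s}p_iX^i\in\o[X].
\]
Outside a null set, $w\ne0$ and $z=x-u$ has distinct coordinates. Write $\prod_i(X-z_i)=\sum_if_iX^i$ and $y_0=w/z$. Then
\[
 z^{s+1}=-\sum_{i=0}^sf_{i+1}z^i-\frac{f_0}{w}\,y_0,\qquad
 y_0^2=-\frac{w^2}{f_0}\sum_{i=0}^sf_{i+2}z^i+\Bigl(\sum_i\frac w{z_i}\Bigr)y_0 .
\]
So $R'$ is an order if and only if $z_i\mid w$ for all $i$ and $w\mid f_0\mid w^2$. Its colength is $v(w\Delta(z)/f_0)$.

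Condition \eqref{eq:cong} for the product $xy$ says that $\pi^{i-1}\mid p_i$ for $i\ge2$. When it holds we may replace $x,y$ by $z,y_0$ in the basis of $L$. The only other condition is then $\pi^{s-2}\mid w^2/f_0$.

For fixed $x$, the map $(p,w,u)\mapsto y$ has Jacobian of absolute value $|w\Delta(z)/f_0^2|=q^{-j}|f_0|^{-1}$. Integrating over $p,u,w$ gives
\begin{equation}\label{eq:stair}
 H_n(c,j)=\frac{q^{s(s-1)-\binom{s-1}2}}{1-q^{-1}}\int|\Delta(z)|^{-1}\,|dz|.
\end{equation}
The integral is over the $z\in\o^n$ for which $\omega=v(\Delta(z))-j$, which is $v(f_0/w)$, satisfies
\[
 0\le\omega\le v(f_0)-\max_iv(z_i),\qquad 2\omega\le v(f_0)-s+2 .
\]
By \eqref{eq:tree}, it is a finite combination, with polynomial coefficients, of convergent sums of $q^{\text{linear form}}$ over the lattice points of rational polyhedra. Such sums are universal.
\end{proof}

\section{Finite-field counts of generating subspaces}\label{s:ff}

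Let $M(B;d,b)$ be the number of pairs $(V,N)$, where $V\subseteq B$ is a generating subspace of dimension $d+1$ and $N\subseteq(V^2)^\perp$ has dimension $b$. As before, $r=\codim V$. Taking $N=F_2^\perp$ in Lemma~\ref{le:lifts} gives
\begin{equation}\label{eq:two}
 H_n(c,j)=q^{dc_2}\sum_{R'}M(B;d,c_2)\qquad\text{if }c_3=0,
\end{equation}
where $R'$ runs over the orders of rank $n$ and colength $j$.

\subsection{Quadratic forms}
The \emph{singular subspace} of a quadratic form consists of its zeros in the radical of its polar form. The \emph{rank} is the codimension of this subspace. In every characteristic, a form over $k$ in $d$ variables is determined, up to change of variables and scalars, by its rank together with a sign when the rank is even. We call these data its \emph{class}. The following facts are standard; see \cite[Chapter 22]{HT}.

\begin{lemma}\label{le:forms}
The number of forms in a given class is given by a unit of $\mc R$. For a form of given class, the number of zeros is universal, and so is the number of subspaces of given dimension on which it restricts to a given class.
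\end{lemma}
\begin{proof}
The first two statements follow from the orders of the classical groups and the usual point counts. For the third, counting chains of subspaces reduces us to hyperplanes. A hyperplane that does not contain the singular subspace preserves rank and sign. So we may assume that the form is non-singular, of rank $a\ge2$. The tangent hyperplanes correspond bijectively to the points of the quadric, and they give rank $a-2$ and the same sign. All other hyperplanes give rank $a-1$. For odd $a$, the numbers with each sign are found by counting incidences between hyperplanes and points of the quadric.
\end{proof}

\subsection{Counts involving one quadric}
For a local algebra $A$, let $\kappa_s(A)$ be the number of ideals with quotient isomorphic to $C_s$. For a quadratic form $Q$ in $D$ variables, let $\nu_Q(A)$ be the number of generating tuples $z\in\m^D$ with $Q(z)=0$.

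\begin{definition}
A \emph{family} assigns to each $\o$ a finite multiset of $k$-algebras of a fixed dimension. For a family of local algebras consider the conditions:
\begin{enumerate}[(G1)]
\item $\sum_A\kappa_s(A)$ is universal for every $s\ge1$;
\item $\sum_A\nu_Q(A)$ is universal for every class of $Q$.
\end{enumerate}
A general family satisfies (G1), or (G2), if it is a finite disjoint union of products of families of local algebras that do. It is \emph{good} if it satisfies both.
\end{definition}

Part (b) of the next lemma exchanges a sum over configurations for a sum over hypersurfaces, as one does with weight enumerators of Reed--Muller codes; compare \cite{KM}.

\begin{lemma}\label{le:one}
Let $B$ run over a family, and let $V$ run over its generating subspaces of dimension $d+1$.
\begin{enumerate}[(a)]
\item Under \textup{(G1)}, if $r\ge2$, the number of pairs $(B,V)$ with $\dim V^2/V=1$ is universal.
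\item Under \textup{(G2)}, the number of triples $(B,V,Q)$, with $Q$ of a given class in
\[
 \mc K_V=\ker\bigl(\Sym^2(V/k)\to B/V\bigr),
\]
is universal.
\item For a good family, $\sum_BM(B;d,b)$ is universal if $b\le1$, if $b\ge r-1$, or if $d\le2$. If $r\le3$ or $d\le2$, the number of pairs $(B,V)$ with given $\dim V^2$ is universal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A quotient of $B$ with one generator is a product of quotients $C_{s_P}$ of the $B_P$, with $s_P\ge0$. The number of generators of such a product is a polynomial in $q$ depending only on the $s_P$. Now apply Lemma~\ref{le:line}(b).

(b) Fix a polynomial $Q$ of degree at most $2$ in $d$ variables, with quadratic part $Q_2$. To embed $\Spec B$ in $\{Q=0\}$, we choose distinct rational points, one for each $P$, and an embedding of $\Spec B_P$ at the chosen point. At a smooth point the number of local embeddings is $\nu_0(B_P)$, for the zero form in $d-1$ variables. At a singular point it is $\nu_{Q_2}(B_P)$.

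The numbers of smooth and of singular points are universal once we fix the classes of $Q_2$ and of the homogenization of $Q$. Indeed, the singular subspace of the homogenization meets the affine chart exactly when the two ranks agree. By Lemma~\ref{le:forms}, the number of $Q$ with given such classes is universal. Hence so is the number of triples $(B,x,Q)$, where $x\in B^d$ is generating, $Q(x)=0$, and $Q_2$ has a given class.

Now sort the embeddings $x$ by their affine span. The number of $Q$ with $Q_2$ in the given class and with a prescribed restriction to the span is universal. By Lemma~\ref{le:forms} and double counting, it depends only on the class of the quadratic part of that restriction. By induction on $d$ we can therefore subtract the embeddings whose span is not $\mb A^d$. What remains is the required number multiplied by $q^d\,\#\mathrm{GL}_d(k)$.

(c) We may assume $r\ge2$, since otherwise $V^2=B$. Put $h=\dim V^2/V\ge1$. By (b), applied to the zero class and to all classes together, the sums of $1$ and of $q^{-h}$ over all $(B,V)$ are universal. This gives the cases $b\le1$. Part (a) gives the number of pairs with $h=1$, and so the cases $b\ge r-1$. If $r\le3$ or $d\le2$, then $h\le3$, and these three quantities determine the distribution of $h$.
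\end{proof}

\subsection{Subspaces of codimension at most five}
Call an algebra \emph{basic} if each local factor is some $D_m$ or is $C_3$. A fixed list of factors defines a basic algebra over every $k$. The resulting one-element family is good: for $D_m$ the condition $Q(z)=0$ is empty, and for $C_3$ it says that the vector of coefficients of $\varepsilon$ is a zero of $Q$. Quotients of basic algebras are basic.

The first of the next two lemmas uses the stabilizer of $V^2$, as in the analogue of Kneser's theorem for codes \cite{MZ}. The second is a variant of Castelnuovo's lemma. In both, $V$ is a generating subspace of $S$ and $N_0=(V^2)^\perp$.

\begin{lemma}\label{le:class}
Suppose that the nilradical of $S$ has dimension at most $3$, that $\dim V\ge4$ and $r=\codim V\le5$, and that $N_0$ is faithful of dimension at least $2$. Then exactly one of the following holds.
\begin{enumerate}[(i)]
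\item There is a decomposition $S=S_1\times S_2$, $V=V_1\oplus V_2$, unique up to order, where $(\dim S_1,\dim V_1)=(4,2)$ and $(\dim S_2,\dim V_2)$ is $(4,2)$, $(5,2)$ or $(6,3)$. The dimension of $N_0$ is then $2$, $3$ or $2$, respectively.
\item $\dim S=9$, $\dim V=4$ and $\dim N_0=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E=\{a\in S:aN_0\subseteq N_0\}$. For $0\ne\mu\in N_0$, the images of $k$, $V$, $V^2$ and $S$ in $S/\Ann\mu$ are distinct, so $\dim S\mu\ge4$. If $a\in E$ were a non-zero nilpotent, we could take $\mu=a\lambda$ and get $\dim S\mu\le\dim Sa\le3$. Hence $E$ is a product of copies of $k$.

Suppose that $E\ne k$. Its primitive idempotents give $S=\prod S_a$ and $N_0=\bigoplus N_a$. Here $N_a=(V_a^2)^\perp$ is faithful on $S_a$, and $V_a$ is the image of $V$. The codimensions $r_a$ of the $V_a$ satisfy $r_a\ge\dim N_a+1\ge2$ and $\sum r_a\le r$. So there are two factors, with $r_1=2$ and $r_2\le3$. If $r_a=\dim N_a+1$, then Lemma~\ref{le:line}(b) and faithfulness give $\dim V_a=2$. Otherwise $r_a=3$ and $N_a=k\lambda$. Then $\dim V_a^2/V_a=2$ forces $\dim V_a\ge3$, while $V_a\cong V_a\lambda\subseteq V_a^\perp$ forces $\dim V_a\le3$. If $V\ne V_1\oplus V_2$, then $r_1=r_2=2$ and $\dim V\le3$, which is excluded. This gives (i). The decomposition is unique because its idempotents must lie in $E$.

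Suppose that $E=k$. The space $D=VN_0/N_0$ has dimension at most $r-\dim N_0\le3$. We view it as a space of symmetric bilinear forms on $V$, with $u\lambda$ acting by $(v,w)\mapsto\lambda(uvw)$. Its common radical is $V\cap E=k$. For $\lambda\in N_0$ let $D_\lambda$ be the image of $V\lambda$. By the symmetry of $\lambda(uvw)$, the common radical of $D_\lambda$ has codimension $\dim D_\lambda$.

Write $D$ as a sum of as few $D_\lambda$ as possible. If the sum is direct, then $\dim V/k\le\dim D$. Otherwise it is a sum of two planes that share a non-zero form. Their radicals then lie in a common hyperplane, and again $\dim V/k\le3=\dim D$. Since $\dim V\ge4$, we get $\dim D=3$, and (ii) follows.
\end{proof}

\begin{lemma}\label{le:cubic}
Let $S=k^9$ or $S=C_2\times k^7$. The number of generating subspaces $V$ of dimension $4$ for which $N_0$ is faithful of dimension $2$ is universal.
\end{lemma}
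\begin{proof}
Such a $V$ embeds $Z=\Spec S$ in $\mb P^3$, and the quadrics containing $Z$ form a net $\la Q_1,Q_2,Q_3\ra$. We first determine its base scheme $X$, working over $\bar k$. We have
\begin{equation}\label{eq:three}
 \dim lS\ge3\qquad\text{for }0\ne l\in V.
\end{equation}
Otherwise $V$ would map onto $S/\Ann l$, so that $lS=lV\subseteq V^2$ and $lN_0=0$. By \eqref{eq:three}, $Z_{\rm red}$ lies in no plane, and the $Q_i$ have no common factor.

Next, $V^3=S$. Otherwise a non-zero $\lambda\in(V^3)^\perp$ would have $V\lambda=N_0$ by Lemma~\ref{le:line}(a). Then $\lambda$ would be faithful, and $\dim V=2$. So the cubics containing $Z$ form a space of dimension $20-9=11<12$, and there is a linear syzygy $\sum l_iQ_i=0$.

If the $l_i$ are independent, exactness of the Koszul complex shows that the $Q_i$ are the minors of a $2\times3$ matrix of linear forms. If not, we may assume that $l_3=0$, $Q_1=ll_2$ and $Q_2=-ll_1$. The module $lS$ is killed by $l_1,l_2,Q_3$, so \eqref{eq:three} forces $Q_3=al_2-bl_1$ for linear forms $a,b$. The net is then spanned by the minors of $\left(\begin{smallmatrix}l_1&l_2&0\\a&b&l\end{smallmatrix}\right)$.

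In either case the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH} shows that $X$ is an arithmetically Cohen--Macaulay curve of degree $3$ and arithmetic genus $0$. It is connected and has no embedded points. If it were not reduced, $X_{\rm red}$ would be a connected curve of degree at most $2$, hence planar. So $X$ is one of four curves: a twisted cubic, a conic meeting a line, a chain of three lines, or three concurrent lines spanning $\mb P^3$. Its components are defined over $k$, since otherwise $X(k)$ would lie on a line.

Conversely, fix one of these four curves over $k$. Consider a closed embedding $Z\to X$ and a section $s$ of $\mc O_X(1)$, up to scalars, that has no zero on $Z$. Let $V$ be the image of $s^{-1}H^0(\mc O_X(1))$ in $S$. It is of the kind we are counting exactly when $H^0(X,\mc I_{Z'}(2))=0$ for all subschemes $Z'\subset Z$ of length $8$. The degree-preserving automorphisms of $X$ act freely on these data, and the orbits correspond to the subspaces $V$. The order of this group is given by a unit of $\mc R$.

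By inclusion and exclusion, the number of sections $s$ is determined by the numbers $h^0(\mc I_{Z'}(1))$ for $Z'\subseteq Z$. All the numbers $h^0(\mc I_{Z'}(a))$ depend only on the following \emph{pattern}. For each point of $Z$ we record the component on whose smooth part it lies, or the singular point at which it lies. If the double point of $Z$ lies at a singular point, we also record the branches along which its tangent vector has a non-zero coordinate. This suffices because line bundles on $X$ are determined by their multidegree, and because the sections vanishing at a singular point split as a direct sum over the branches there. The number of embeddings with a given pattern is plainly a polynomial in $q$.
\end{proof}

\begin{proposition}\label{pr:basic}
Let $B$ be basic. Suppose that $r\le4$ and the nilradical of $B$ has dimension at most $3$, or that $r\le5$ and it has dimension at most $1$. Then $M(B;d,b)$ is universal for every $b$.
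\end{proposition}
\begin{proof}
By Lemma~\ref{le:one}(c) we may assume $b\ge2$. Let $M^*$ count the pairs $(V,N)$ with $N$ faithful. Sorting by $S=B/\Ann N$ gives
\begin{equation}\label{eq:faith}
 M(B;d,b)=\sum_{S}\sum_{d'\le d}e(B,S,d,d')\,M^*(S;d',b).
\end{equation}
Here $e$ counts the generating subspaces of $B$ of dimension $d+1$ whose image is a given generating subspace of $S$ of dimension $d'+1$.

This number is universal and independent of the given subspace. Indeed, the number of generating $d$-tuples of $B$ above a fixed generating $d$-tuple of $S$ is a polynomial in $q$ that depends only on the dimensions and embedding dimensions of the local factors. Sorting these tuples by their span gives $e$ by induction on $d$. The number of quotients $S$ with given local factors is also universal.

For $d'\le2$, the number $M^*(S;d',b)$ is universal for every basic $S$ and every $b\ge1$, by \eqref{eq:faith}, Lemma~\ref{le:one}(c) and induction on $\dim S$. For $d'\ge3$ we use Lemma~\ref{le:class}, noting that neither $r$ nor the nilradical grows on passing to $S$. Case (ii) has $r=5$ and $N=N_0$, and it is counted in Lemma~\ref{le:cubic}. In case (i) the number of choices of $V_a$ is $M^*(S_a;1,1)$, $M^*(S_a;1,2)$ or $M^*(S_a;2,1)$, according as $\dim S_a$ is $4$, $5$ or $6$. Moreover $N=N_0$, unless $\dim S_2=5$ and $b=2$. In that case \eqref{eq:res} shows that the planes in $N_0$ that are not faithful are $N_2$ and one further plane for each point of $\Spec S_2$.
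\end{proof}

\section{Special fibres of subalgebras of small index}\label{s:small}

\subsection{Quotients that lift}

\begin{definition}
Let $R$ be an order, $S$ a quotient of $R/\pi R$ with kernel $I$, and $J\subseteq R$ the preimage of $I$. We say that $S$ \emph{lifts} if $\pi R\cap J^2=\pi J$.
\end{definition}

This can be checked separately on the irreducible factors of $R$.

\begin{lemma}\label{le:crit}
\begin{enumerate}[(a)]
\item Let $R=\o+\pi L$ be irreducible and $S\ne0$, and write $J=\pi L_1$. Then $S$ lifts if and only if $L\cap L_1^2=L_1$. The quotients $0$, $k$ and $R/\pi R$ always lift.
\item Let $\lambda\in S^*$ be faithful, and let $y_i\in R$ lift a basis of $I$. Then $S$ lifts if and only if $\lambda$ has a lift $\tilde\lambda:R\to\o$ with $\tilde\lambda(y_iy_l)\equiv0\pmod{\pi^2}$ for all $i,l$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $J^2=\pi^2L_1^2$ and $\pi R\cap\pi^2\o^n=\pi^2L$. The quotients $k$ and $R/\pi R$ have $L_1=L$ and $L_1=R$, and the case $S=0$ is trivial.

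(b) Since $J^2=\pi J+\sum\o y_iy_l$, the congruences say that $\tilde\lambda(J^2)\subseteq\pi^2\o$. If this holds and $\pi a\in J^2$, then $\lambda(ab)=0$ for all $b$, so $a\in J$. Conversely, if $S$ lifts, then $\pi a\mapsto\pi\lambda(a)$ is a well-defined map $\pi(R/J^2)\to\o/\pi^2$. It extends to $R/J^2$ because $\o/\pi^2$ is self-injective, and the extension lifts to the free module $R$.
\end{proof}

\subsection{The distribution of the special fibre}

\begin{proposition}\label{pr:good}
The family of algebras $R/\pi R$, where $R$ runs over the orders of rank $m$ and colength $i$, satisfies \textup{(G1)} if $i\le8$ and is good if $i\le7$. The same holds for the irreducible orders.
\end{proposition}
\begin{proof}
It suffices to treat irreducible orders with $m\ge2$. We use induction on $i=m-1+|c|+j$. Since $j<i$, the family of algebras $B$ is good. The possible types are those with at most one part, the type $(2,1)$, and the type $(3,1)$ with $m=5$, $j=0$, $i=8$.

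\emph{At most one part.} Here $A=k\oplus V/k\oplus B/V$. Put $h=\dim V^2/V$, so that $\delta(A)=m-1-h$ and $\#\mc K_V=q^{\binom{d+1}2-h}$. The sums of $\kappa_1$ and $\kappa_2$ are universal by Lemma~\ref{le:one}(b), and $\kappa_s=0$ for $s\ge4$.

The linear part of a surjection $A\to C_3$ vanishes on $B/V$, and it is a non-zero common zero in $(V/k)^*$ of the forms in $\mc K_V$. Each such zero gives $q^{\delta(A)}$ surjections. If $n_0$ is the number of all common zeros, then
\[
 \sum_{Q\in\mc K_V}\#\{\text{zeros of }Q\}=\#\mc K_V\cdot\bigl(n_0+(q^d-n_0)/q\bigr).
\]
As $q^{\delta(A)}$ is a fixed multiple of $\#\mc K_V$, Lemma~\ref{le:one}(b) gives the sum of $\kappa_3$.

If $i\le7$, then $r\le2$ or $d=1$. We claim that the counts in Lemma~\ref{le:one}(b) stay universal when $h$ is fixed. The value of $h$ is constant unless $r=2$. If $r=2$ and $h=1$, then by Lemma~\ref{le:line}(b) the space $\mc K_V$ consists of all forms vanishing at one non-zero vector. This case is universal by Lemmas~\ref{le:forms} and~\ref{le:one}(a), and the case $h=2$ follows by subtraction.

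Now write a tuple in $\m$ as $z=(z',z'')$, with $z'$ in $V/k$ and $z''$ in $B/V$. Then $Q(z)=0$ if and only if $Q(z')\in\mc K_V$. For a spanning tuple $z'$, the number of $z''$ that make $z$ generating is universal once $h$ is fixed. By Lemma~\ref{le:forms}, the number of spanning $z'$ with $Q(z')\in k^\times Q'$ is universal and depends only on the classes of $Q$ and $Q'$. This proves (G2).

\emph{Type $(2,1)$.} For $m=4$ we have $A\cong C_4$, and the orders are counted by Proposition~\ref{pr:stair}. Otherwise $m\in\{5,6\}$ and $j\le1$. Let $S=B/I=k[\bar x]$ be given by Lemma~\ref{le:line}(b). The lattices with this flag are
\[
 L=\la1,x,y_1,\dots,y_{d-1},\pi x^2,\pi^2x^3\ra,
\]
where $x$ lifts a fixed element of $V$ above $\bar x$ and the $y_a$ lift a basis of $I$. Uniformly random lifts give a uniformly random $L$. Let $\lambda$ be the coefficient of $x^3$ in the basis $1,x,y_a,x^2,x^3$ of $R'$. Put $X=\pi x$ and $Y_a=\pi y_a$. After subtracting multiples of $X^2$ from the $Y_a$, we find
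\[
 A=k[X,Y_a]/(XY_a,\ Y_aY_b-\varphi_{ab}X^3,\ X^4),\qquad \varphi_{ab}=\pi^{-1}\lambda(y_ay_b)\bmod\pi .
\]
Replacing $y_a$ by $y_a+\pi\eta_a$ replaces $\lambda$ by $\lambda+\pi\mu$ with $\mu(y_a)\equiv-\lambda(\eta_a)$, and adds $\mu(y_ay_b)$ to $\varphi_{ab}$. So $\varphi$ is uniformly distributed on a coset of $(I^2)^*$. Since $j\le1$, Lemma~\ref{le:crit} shows that $S$ lifts and that this coset contains $0$. Thus $\varphi=0$ with probability $q^{-\dim I^2}$. As $B$ is $k^m$ or $C_2\times k^{m-2}$, the numbers of orders with $\varphi=0$ and with $\varphi\ne0$ are universal.

For $s\le3$, the number $\kappa_s(A)$ does not depend on $\varphi$. A surjection onto $C_4$ sends $X$ to a generator and the $Y_a$ into $(\varepsilon^3)$, so it exists only if $\varphi=0$. For an algebra defined by monomials, every $\kappa_s$ is universal, because the relations only restrict the $\varepsilon$-adic orders of the images of the generators. This gives (G1).

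For (G2) we have $m\le5$. For $m=5$ and $z=\alpha X+\beta Y+\gamma X^2+\gamma'X^3$, with vector coefficients,
\[
 Q(z)=Q(\alpha)X^2+\bigl(Q(\alpha,\gamma)+\varphi\,Q(\beta)\bigr)X^3,
\]
where $Q(\cdot,\cdot)$ is the polar form. The tuple generates when $\alpha,\beta$ are independent. If $\alpha$ is a non-singular zero of $Q$, there is one linear condition on $\gamma$. If $\alpha$ is singular, the condition is $\varphi\,Q(\beta)=0$. Both counts are universal. For $m=4$, omit $\beta$.

\emph{Type $(3,1)$.} Here $B=k^5$ and $V=\la1,x\ra$. For $q$ of the $q+1$ choices of $F_2$ we have $x^3\notin F_2$ and $A\cong k[X,Y]/(XY,Y^2,X^4)$. For the remaining one, $A\cong k[X,Y]/(X^3,X^2Y,Y^2)$. Both are read off from the filtration of $A$, in which $X$ and $Y$ have degrees $1$ and $2$ and all products of degree at least $4$ vanish. Both algebras are defined by monomials, so (G1) holds.
\end{proof}

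An irreducible order of colength at most $3$ has type $\emptyset$, or has rank $3$ and type $(1)$. Hence an order of colength $j\le3$ has a basic special fibre, with nilradical of dimension at most $j$. By \eqref{eq:two} and Lemma~\ref{le:one}(c), the number of these orders with a given special fibre is universal.

\begin{lemma}\label{le:liftcount}
Consider pairs $(R,S)$, where $R$ is irreducible of given rank, type and colength $i\le4$, and $S=A/I\cong C_s$. The number of pairs with given $s$ and $\dim I^2$ for which $S$ lifts is universal. So is the number for which it does not.
\end{lemma}
\begin{proof}
The type is $\emptyset$, or it is $(1)$ with rank $3$, or it is $(1)$ with $R'=\o^4$. For $s\le1$ the quotient lifts and $\dim I^2$ is determined by the rank and type. Let $s\ge2$, and use Lemma~\ref{le:crit}(a).

In type $\emptyset$ we have $L=R'$, $s=2$ and $I^2=0$. The quotients correspond to the hyperplanes of $B$ containing $1$. Those that lift correspond to the subalgebras, that is, to the hyperplanes that do not generate. Lemma~\ref{le:one}(c) counts them. In type $(1)$ and rank $3$ we have $A\cong C_3$. Then $L_1$ is $\o+\pi R'$ or $R$, which is a ring, so $S$ lifts.

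In the last case $V\subset k^4$ is a generating hyperplane. For $s=2$, the lattice $L_1$ is the preimage of a plane $U$ with $1\in U\subset V$. There are three possibilities:
\[
\begin{array}{c|c|c}
 &S\text{ lifts}&\dim I^2\\ \hline
 U^2=U&\text{yes}&0\\
 U^2=V&\text{no}&0\\
 U^2\not\subseteq V&\text{yes}&1
\end{array}
\]
In the first row $U$ is one of the seven subalgebras of dimension $2$. In the second it is any generating plane. These two counts and the total are universal.

For $s=3$ we have $I^2=0$ and $L_1=\o+\o y+\pi L$, where $\bar y\notin k$ and $\bar yV\subseteq V$. The stabilizer of $V$ is a subalgebra properly contained in $V$, so it is spanned by $1$ and an idempotent $e$. Since $V$ is not a subalgebra, we may take $e$ to be a standard basis vector, and there are $4(q-2)$ such $V$. We may assume $y=e+\pi\eta$, and $L_1$ is then determined by $\eta$ modulo $L$. Now $L_1^2=L_1+\o y^2\subseteq L$, and $y^2-y\equiv\pi(2e-1)\eta$ modulo $\pi^2$. So $S$ lifts if and only if $\eta\in L$, which holds for exactly one of the $q$ quotients.
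\end{proof}

\subsection{Embedding dimension}

\begin{proposition}\label{pr:emb}
The number of irreducible orders of rank $m$ and colength $i$ with given $\delta(A)$ is universal if $m=6$ and $i\le10$, or if $m\ge7$ and $i\le9$.
\end{proposition}
\begin{proof}
In this range $j\le5$, and $r\le3$ or $d\le2$. So the distribution of $\dim V^2$ is universal, by Proposition~\ref{pr:good} and Lemma~\ref{le:one}(c). Lemmas~\ref{le:lifts} and~\ref{le:fibre} then settle all types with $c_2\le1$.

The only other case is $c=(3,2)$ with $R'=\o^6$. Here $I$ is spanned by an idempotent $\bar y$, and $L=\la1,x,y,\pi x^2,\pi^2x^3,\pi^2x^4\ra$. Let $\lambda$ be the coefficient of $x^4$ in the basis $1,x,y,x^2,x^3,x^4$. Then $\delta(A)=3$ if $\pi^{-1}\lambda(xy)$ and $\pi^{-1}\lambda(y^2)$ vanish in $k$, and $\delta(A)=2$ otherwise. Write $\bar x\bar y=a\bar y$. Replacing $y$ by $y+\pi\eta$ changes these two residues by $\lambda((x-a)\eta)$ and $-\lambda(\eta)$. So they are uniformly distributed, and $\delta(A)=3$ with probability $q^{-2}$.
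\end{proof}

\section{Types with three parts}\label{s:three}

By Lemma~\ref{le:lifts}, it suffices in each case below to show that the sum of $\Psi(F)$ over all $(R',F)$ is universal. Put $N_i=F_i^\perp$. A flag is a generating subspace $V$ together with subspaces of dimensions $c_2$ and $c_3$ that satisfy
\[
 VN_3\subseteq N_2\subseteq(V^2)^\perp .
\]

\subsection{Types for which the character sum is trivial}

\begin{proposition}\label{pr:d1}
If $d=1$, and either $c_3=1$ or $c=(r,3,2)$, then $H_n(c,j)$ is universal for every $j$.
\end{proposition}
\begin{proof}
We have $B=k[x]$. No non-zero polynomial of degree at most $2$ vanishes at $x$, so $\Psi(F)=1$. By \eqref{eq:res}, $N_3$ and $N_2$ are spaces of polynomials of degree at most $n-5$ and $n-4$, with $N_3+xN_3\subseteq N_2$. If $c_3=1$, then $N_3+xN_3$ has dimension $2$. If $(c_2,c_3)=(3,2)$, then $N_3\cap xN_3\ne0$, so $N_3=\la p,xp\ra$ and $N_2=\la p,xp,x^2p\ra$, with $p$ unique up to scalars. In both cases the number of flags with given $V$ is a fixed polynomial in $q$. Now use Proposition~\ref{pr:stair}(a).
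\end{proof}

\begin{proposition}\label{pr:531}
The number $H_8((5,3,1),0)$ is universal.
\end{proposition}
\begin{proof}
The subspace $V$ gives eight distinct points of $\mb A^2$, not all on a line. A polynomial $Q$ satisfying \eqref{eq:Q} is singular at two or more of them. So it is a multiple of the square of a linear polynomial, and since it vanishes at all eight points, $Q=0$. Thus $\Psi(F)=1$.

If $\dim V^2=4$, there are $(q^2+q+1)(q+1)$ flags, by Lemma~\ref{le:line}(b) and \eqref{eq:res}. If $\dim V^2=5$, then $F_2=V^2$, and there are $q+1$ flags or one flag according as $\dim V^3$ is $6$ or $7$. The distribution of $\dim V^2$ is universal by Lemma~\ref{le:one}(c).

It remains to count the $V$ with $(\dim V^2,\dim V^3)=(5,6)$. These are the configurations with exactly six collinear points, whose number is clearly universal. Indeed, Macaulay's bound gives $\dim V^4=7$, and Lemma~\ref{le:line}(a) applied to $(V^4)^\perp$ gives at least six collinear points. Conversely, six collinear points give $V^4\ne B$, and there are seven exactly when $\dim V^2=4$.
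\end{proof}

\subsection{Types supported on a line}
Let $c=(r,2,1)$ and $N_3=k\lambda$. By Lemma~\ref{le:line}(a), $N_2=V\lambda$. So flags correspond to triples $(V,S,k\lambda)$ of the following kind: $S=B/I=k[x]$ has dimension $\sigma\ge5$, the image of $V$ is $\la1,x\ra$, and $\lambda=p(x)\lambda_0$ is faithful on $S$, with $\deg p\le\sigma-5$. By Lemma~\ref{le:line}(b), flags of type $(4,3,1)$ have the same description, except that $\sigma=6$ and $\lambda$ need only be non-zero.

Choose a basis $1,x,y_1,\dots,y_{d-1}$ of $V$ with $y_i\in I$. A polynomial of degree at most $2$ that vanishes in $S$ has the form
\begin{equation}\label{eq:shape}
 \sum_il_i(x)y_i+Q(y),
\end{equation}
where $\deg l_i\le1$ and $Q$ is a quadratic form. The second condition in \eqref{eq:Q} reads $l_i(x)\lambda=0$, that is, $l_i=0$. Therefore
\begin{equation}\label{eq:Psi}
 \Psi(F)=\sum_{Q(y)=0}\psi\bigl(\lambda(\theta_Q)\bigr),\qquad \theta_Q=\text{image of }\pi^{-1}\tilde Q(\tilde y)\text{ in }S,
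\end{equation}
where the sum is over quadratic forms. The element $\theta_Q$ does not depend on the lifts. It vanishes in each local factor $S_P$ that lifts, because $\tilde Q(\tilde y)\in\pi R'\cap J^2$.

\begin{proposition}\label{pr:321}
If $j\le4$, then $H_n((3,2,1),j)$ is universal.
\end{proposition}
\begin{proof}
Here $\sigma=5$ and the $y_i$ form a basis of $I$. The character in \eqref{eq:Psi} is trivial exactly when the functional $Q\mapsto\pi^{-1}\tilde\lambda(\tilde Q(\tilde y))$ on all quadratic forms factors through $I^2$. Equivalently, it can be made zero by changing $\tilde\lambda$. By Lemma~\ref{le:crit}(b), $\Psi(F)=q^{\binom d2-\dim I^2}$ if $S$ lifts, and $\Psi(F)=0$ otherwise. The flags with given $S$ correspond to the generating planes of $S$, whose number depends only on the dimensions of its local factors. Now apply Lemma~\ref{le:liftcount} to the irreducible factors of $R'$.
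\end{proof}

\begin{proposition}\label{pr:421}
Let $c$ be $(4,2,1)$, $(5,2,1)$ or $(4,3,1)$. If $j\le2$, or if $j=3$ and $d=2$, then $H_n(c,j)$ is universal.
\end{proposition}
\begin{proof}
We need only consider $R'$ for which $B$ has $d$ generators. The local factors of $B$ are then among $k,C_2,C_3,D_2$, and $D_2$ occurs at most once. By Lemma~\ref{le:liftcount} we may fix the isomorphism types of all $B_P$ and $S_P$, and whether $S$ lifts. The proof of that lemma shows that only a quotient $D_2\to C_2$ can fail to lift. In that case let $\eta$ span $I_P$. Then $J_P^2=\pi J_P+\o\tilde\eta^2$ and $\tilde\eta^2\in\pi^2\o^3$, so the image $\theta$ of $\pi^{-1}\tilde\eta^2$ spans the maximal ideal of $S_P$. If the $P$-component of $y$ is $\beta\eta$ with $\beta\in k^{d-1}$, then $\theta_Q=Q(\beta)\theta$.

Instead of summing \eqref{eq:Psi} over $V$, sum it over all generating tuples $(x,y)\in B\times I^{d-1}$. A tuple that, together with $1$, spans a space of dimension $d'+1$ contributes $q^{\binom d2-\binom{d'}2}$ times the expression \eqref{eq:Psi} for that space. So, by induction on $d$, it suffices to prove that the sum over tuples is universal.

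Fix $Q$ and the tuple, and sum first over $\lambda=p(x)\lambda_0$. The non-zero multiples of one $\lambda$ contribute $q-1$ if $\lambda(\theta_Q)=0$, and $-1$ otherwise. Also $\lambda(\theta)=0$ if and only if $p$ vanishes at $P$. The number of polynomials of bounded degree with a prescribed pattern of zeros at given distinct points is universal, and does not depend on the points. Hence the sum over $\lambda$ is universal and depends only on whether $\theta_Q=0$.

It remains to count, for fixed $Q$, the embeddings of $\Spec B$ in the cone $\{Q(y)=0\}\subseteq\mb A^d$ that send $\Spec S$ into the axis $y=0$, keeping track of whether $Q(\beta)=0$. We place the points of $\Spec S$ on the axis first. At such a point we count generating tuples in $\m_P\times I_P^{d-1}$. The condition $Q(y)=0$ is empty there, except for $C_3\to k$, where it says that the linear part of $y$ is a zero of $Q$. The other points go to the remaining smooth or singular points of the cone, and are counted as in Lemma~\ref{le:one}(b). All these numbers are universal for each class of $Q$.
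\end{proof}

\begin{proposition}\label{pr:432}
If $j\le1$, then $H_n((4,3,2),j)$ is universal.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:line}(b), a flag is the same as a quotient $S=k[x]$ of dimension $6$ with a generating plane $\la1,x\ra$. We have $I\subset V$ and $N_3=\la\lambda_0,x\lambda_0\ra$.

Since $j\le1$, the algebra $S$ is the special fibre of the projection of $R'$ to six of the coordinates. Lift the $y_i$ to the kernel of this projection. Lift the two functionals to functionals on its image that kill $1,\tilde x,\tilde x^2$. With these lifts every term of $\Psi(F)$ is $1$.

By \eqref{eq:shape}, the pairs of polynomials satisfying \eqref{eq:Q} have the form
\[
 -x\eta+Q_1(y),\qquad \eta+Q_2(y),
\]
where $\eta$ is a linear form in $y$. Both must vanish in $B$. This is possible exactly when $\eta\in I^2$, and then each $Q_a$ has $q^{\binom d2-\dim I^2}$ values. So $\Psi(F)=q^{d(d-1)-\dim I^2}$. As $B$ is $k^n$ or $C_2\times k^{n-2}$, the sum over flags is universal.
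\end{proof}

\section{Applications to the uniformity problem}\label{s:app}

\subsection{The zeta function of unital subalgebras of $\o^5$}\label{ss:five}
Let $t$ mark the colength. Let $G_{n,\delta}(t)$ count the irreducible orders of rank $n$ with $\delta(A)=\delta$, so that $G_{1,0}=1$. Let $W_{n,d}(t)$ count the pairs $(R',V)$, where $R'$ is any order of rank $n$ and $V\subseteq B$ is generating of dimension $d+1$. Thus $W_{n,n-1}=\sum_ef_n(q^e)t^e$. Put $[d;\delta]=\prod_{i=0}^{\delta-1}(q^d-q^i)$ and
\[
 \Phi_{n,d}(Y)=\sum_{\mc P}Y(Y-1)\cdots(Y-\#\mc P+1)\prod_{\beta\in\mc P}\ \sum_\delta q^{d(\#\beta-1-\delta)}[d;\delta]\,G_{\#\beta,\delta},
\]
where $\mc P$ runs over the set partitions of $\{1,\dots,n\}$. We count generating $d$-tuples in two ways, point by point and by their span. For all $n\ge2$ this gives
\begin{equation}\label{eq:W}
 \Phi_{n,d}(q^d)=q^d\sum_{d'=1}^d[d;d']\,W_{n,d'} .
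\end{equation}
Let $u_0=1$ and $u_m=\Phi_{m,1}(q-1)$. For $v\in\mb N_0^5$ put $|v|=\sum v_i$, and define
\begin{equation}\label{eq:Theta}
 \Theta=\frac1{q(q-1)}\sum_{v\in\mb N_0^5}\ \sum_{\substack{0\le\omega\le|v|-\max v_i\\2\omega<|v|}}
 q^{-|v|}(qt)^{\sum_{i<l}\min(v_i,v_l)}\,t^{-\omega}\prod_{a\ge0}u_{\#\{i:\,v_i=a\}} .
\end{equation}

\begin{proposition}\label{pr:five}
We have
\begin{gather*}
 G_{2,1}=tW_{2,1},\qquad G_{3,1}=t^3W_{3,1},\qquad G_{3,2}=t^2W_{3,2},\\
 G_{4,1}=qt^6W_{4,1},\qquad G_{4,2}=t^4W_{4,2}+t^5W_{4,1},\qquad G_{4,3}=t^3W_{4,3},
\end{gather*}
and
\begin{align*}
 G_{5,1}&=q^3t^{10}W_{5,1},\\
 G_{5,2}&=t^6W_{5,2}+(q^2t^7-t^6)\Theta+\bigl(q(q+1)t^8+q^2t^9\bigr)W_{5,1},\\
 G_{5,3}&=t^5W_{5,3}+t^6\Theta+t^7W_{5,1},\\
 G_{5,4}&=t^4W_{5,4}.
\end{align*}
\end{proposition}
\begin{proof}
By \eqref{eq:two}, the pairs $(R',V)$ of rank $5$ with $\dim V=3$ and $\dim V^2=4$ are counted by $q^{-2}\sum_jH_5((2,1),j)t^j$. We evaluate this by \eqref{eq:stair} with $s=3$, splitting the integral according to $v_i=v(z_i)$. The series $u_m$ counts orders of rank $m$ together with a unit that generates the special fibre. Hence
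\[
 \int_{(\o^\times)^m}(qt)^{v(\Delta(z))}|dz|=q^{-m}u_m,
\]
and the series we want is $\Theta$.

By Lemma~\ref{le:lifts}, the eight types in rank $5$ contribute as follows.
\[
\begin{array}{l|l|c}
 \text{type}&\text{series}&\delta(A)\\ \hline
 \emptyset&t^4W_{5,4}&4\\
 (1)&t^5W_{5,3}&3\\
 (2),\ V^2=B&t^6(W_{5,2}-\Theta)&2\\
 (2),\ V^2\ne B&t^6\Theta&3\\
 (3)&t^7W_{5,1}&3\\
 (2,1)&q^2t^7\Theta&2\\
 (3,1)&q(q+1)t^8W_{5,1}&2\\
 (3,2)&q^2t^9W_{5,1}&2\\
 (3,2,1)&q^3t^{10}W_{5,1}&1
\end{array}
\]
Lemma~\ref{le:fibre} gives the last column, except in the last two rows. In type $(3,2)$, the element $X=\pi x$ satisfies $X^3\ne0$ and $\m^4=0$, so $\delta(A)=2$. In type $(3,2,1)$ we have $R=\o[\pi x]$. Ranks $2,3,4$ involve only the types $\emptyset,(1),(2),(2,1)$, and follow from the same two lemmas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
Equation \eqref{eq:W} expresses $W_{n,d}$ linearly in the $G_{n,\delta}$ with $\delta\le d$, plus terms of lower rank. So the equations of Proposition~\ref{pr:five} can be solved in order of increasing $n$ and $\delta$. Each step divides by a polynomial in $t$ with constant term $1$. The series $\Theta$ involves only the $G_{m,1}$. Once the order relations among the $v_i$ are fixed, \eqref{eq:Theta} is a product of $u_m$'s times a sum of monomials over the lattice points of a rational polyhedron. So $\Theta$ is a fixed rational function of $q$ and $t$, and its coefficients are universal by Proposition~\ref{pr:stair}. The same therefore holds for all $G_{n,\delta}$ and $W_{n,d}$ with $n\le5$. Take $W=W_{5,4}$.
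\end{proof}

\begin{remark}
As a check, the contributions of the types to $g_5(q^9)$ are
\[
\begin{array}{c|l}
 \emptyset&q^3+36q^2+86q+116\\
 (1)&5q^5+50q^4+135q^3+95q^2-110q-315\\
 (2)&10q^5+70q^4-240q^2-100q+290\\
 (3)&25q^3-120q^2+185q-90\\
 (2,1)&10q^5+65q^4-270q^3+215q^2\\
 (3,1)&10q^5-50q^4+50q^3+50q^2-60q\\
 (3,2)&q^5-9q^4+26q^3-24q^2
\end{array}
\]
Their sum is $36q^5+126q^4-33q^3+12q^2+q+1$, the value found by a different method in \cite{BS}.
\end{remark}

\subsection{The range of polynomiality}

\begin{proposition}\label{pr:all}
Let $n\ge6$, $c\ne\emptyset$ and $|c|+j\le\max\{17-n,\,8\}$. Then $H_n(c,j)$ is universal, except possibly when $c=(6,2)$ and $n\ge10$.
\end{proposition}
\begin{proof}
The bound on $|c|+j$ is $11$, $10$, $9$ for $n=6,7,8$, and it is $8$ for $n\ge9$. Recall that the parts of $c$ are distinct and that $n=c_1+d+1$.

\emph{One part.} By \eqref{eq:two} and \eqref{eq:W}, we need the distribution of $\delta$ over the irreducible orders of rank at most $n$ and colength at most $j$. Here $j\le10$ if $n=6$, and $j\le9$ otherwise. Ranks at most $5$ are covered by \S\ref{ss:five}, and the others by Proposition~\ref{pr:emb}.

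\emph{Two parts.} We use \eqref{eq:two}. If $c=(2,1)$, then $j\le8$, and Proposition~\ref{pr:good} and Lemma~\ref{le:one}(a) apply. Otherwise $j\le7$, so the family of algebras $B$ is good. Lemma~\ref{le:one}(c) then leaves only the cases with $d\ge3$ and $2\le c_2\le c_1-2$. These are
\[
 (4,2)\text{ with }n\ge8,\ j\le3;\qquad (5,2),(5,3)\text{ with }n\ge9,\ j\le1;\qquad (6,2)\text{ with }n\ge10 .
\]
Proposition~\ref{pr:basic} covers all but the last.

\emph{Three parts.} Since $c_1\le n-2$, the bound forces $c_3=1$, or $c=(4,3,2)$, or $c=(5,3,2)$. So the case $d=1$ is Proposition~\ref{pr:d1}. For $d\ge2$ the complete list is the following.
\[
\begin{array}{l|l|c}
 c&\text{range}&\text{Proposition}\\ \hline
 (3,2,1)&n=6,\ d=2&\text{\ref{pr:stair}}\\
 (3,2,1)&n\ge7,\ j\le4&\text{\ref{pr:321}}\\
 (4,2,1)&n=7,\ d=2,\ j\le3;\ \text{ or }\ n\ge8,\ j\le2&\text{\ref{pr:421}}\\
 (4,3,1),\ (5,2,1)&j\le2&\text{\ref{pr:421}}\\
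 (4,3,2)&n\in\{7,8\},\ j\le1&\text{\ref{pr:432}}\\
 (5,3,1)&n=8,\ j=0&\text{\ref{pr:531}}
\end{array}
\]

\emph{Four or more parts.} The only possibility is $c=(4,3,2,1)$ with $n\in\{6,7\}$. Then $d\le2$, and Proposition~\ref{pr:stair} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{co:main}]
The ranks $n\le5$ were treated in \S\ref{ss:five}. For $n\ge6$ we use induction on $e$. In \eqref{eq:sum} we have $|c|+j\le\max\{17-n,7\}$, which excludes $c=(6,2)$ when $n\ge10$. So the terms with $c\ne\emptyset$ are universal by Proposition~\ref{pr:all}. The remaining term is $H_n(\emptyset,j)=f_n(q^j)$, with $j<e$ and $j\le11$. It is universal by induction and the decomposition into irreducible factors. This proves the theorem.

Now let $e\le16$, and let $\phi_m$ count the orders of rank $m$ and colength $e$ with no irreducible factor of rank $1$. It is universal by the theorem. An irreducible factor of rank $a\ge2$ has colength at least $a-1\ge a/2$, so $\phi_m=0$ for $m>2e$. As in \cite{Liu,BS}, we get $f_n(q^e)=\sum_{m\le2e}\binom nm\phi_m$, which proves the corollary.
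\end{proof}

\begin{remark}
Proposition~\ref{pr:all} also locates the first failure. For $n\ge10$, the difference
\[
 g_n(q^{n+7})-q^{2(n-7)}M(k^n;\,n-7,\,2)
\]
is a universal polynomial. In particular, $g_n(q^{n+7})$ still depends on $\o$ only through $q$, in every residue characteristic. For $n=10$ the subtracted term counts configurations of ten points of $\mb A^3$ on a pencil of quadrics, which is where Ray finds the cusp form of weight twelve. Our results leave Question~\ref{q} open for $6\le n\le9$ and $e\ge17$.
\end{remark}

\end{document}
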